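# Loss of intermittency in rapidly rotating decaying turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments and simulations show that background rotation weakens the intermittency of decaying turbulence. We prove, for the full nonlinear equations, that rapid rotation removes it. The flow fills a large periodic box and starts from a homogeneous random field whose intermittency may be arbitrarily strong. As the Rossby number $Ro$ tends to zero, the volume-averaged longitudinal structure functions of every order $p\ge2$ take Gaussian values, and their exponents satisfy $\zeta_p-\frac p2\zeta_2\to0$. The convergence has a power-law rate and holds with overwhelming probability. It sets in by the time $Ro^{1-\epsilon}$. It lasts until the time $Ro^{-1/3+\epsilon}$ however large the Reynolds number $Re$ is, the Euler equations included, and throughout the viscous decay time if $Re\le Ro^{-1+\epsilon}$. Two-dimensionalization of the flow is not needed.

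## Turbulence and rotation

In a rotating fluid the Coriolis force turns a localized eddy into a spreading packet of inertial waves. After many rotation periods the velocity at one point is a sum of contributions from many distant eddies. This favours Gaussian statistics, whereas advection tends to rebuild intense small-scale structures. This paper settles the competition in a regime of rapid rotation.

Intermittency is measured by the exponents $\zeta_p$ of the structure functions. For self-similar velocity increments the intermittency factors $\gamma_p=p/2-\zeta_p/\zeta_2$ vanish. Seiwert, Morize and Moisy [1] measured a decrease of these factors in decaying rotating turbulence. Kuczaj, Geurts and Holm [2] found the same decrease in direct numerical simulations and associated it with two-dimensionalization. In both studies the reduction is partial. Further evidence comes from forced experiments and simulations [3–5] and from a Lagrangian closure [6].

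On the theoretical side, the damping of higher correlations by phase mixing underlies spectral closures [7] and the formal theory of weak turbulence [8,9]. Convergence to Gaussian statistics has been proved for linear wave equations [10]. For rotating fluids, the averaging theory of [11] treats a fixed box and a fixed viscosity, where the limit remains nonlinear. Rigorous statistical results for the non-rotating Euler equations at short times [12], and for the cubic Schrödinger equation at the kinetic time [13], start from independent Fourier modes. In a large box such data have asymptotically Gaussian increments from the outset. We know of no earlier proof that rotation reduces the intermittency of nonlinear homogeneous flow.

We show that, for a fixed initial ensemble and $t\le T$,

$$
\Big|\zeta_p-\frac p2\zeta_2\Big|\le C\,\frac{\log(2+t/Ro)}{1+t/Ro}+Ro^{-\epsilon}\sqrt{T\,Ro}.
$$

The first term is what remains of the initial intermittency, and the second bounds what advection can regenerate. The range of scales in the initial field may also grow as a small power of $1/Ro$.

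The proof uses random operator bounds instead of Feynman diagrams. This idea is due to Black, Drogin and Hernández [14] for a linear equation. Alama Bronsard, Hernández and Staffilani [15] carried it to the Benjamin–Ono equation by means of an explicit solution formula. Related bounds are the random tensor estimates of [16]. Random approximate solutions are combined with energy estimates in [17]. Since no solution formula is available here, we close the nonlinear problem by a projection onto a convex set and a Gaussian comparison inequality.

We first describe the equations and the initial ensemble. We then control the nonlinear decay (Theorem 1). The main result on structure functions (Theorem 2) follows, and a summary closes the paper.

## Mathematical setting

The velocity $v$ in the box $(\mathbb R/L\mathbb Z)^3$ obeys

$$
\partial_tv+\mathbb P(v\cdot\nabla v)+\Omega\,\mathbb P(\mathbf e_3\times v)=\nu\Delta v,\qquad \nabla\cdot v=0. \tag{1}
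$$

Here $\mathbb P$ is the projection onto solenoidal fields, $\Omega=1/Ro$ is twice the rotation rate, and $\nu=1/Re\ge0$.

For a wave vector $k\ne0$ and $s=\pm1$, let $h_s(k)$ be the unit helical vectors, with $ik\times h_s=s|k|h_s$ and $h_s(-k)=\overline{h_s(k)}$. The linear part of (1) multiplies the mode $h_s(k)e^{ik\cdot x}$ by

$$
e^{(is\Omega\omega_k-\nu|k|^2)t},\qquad \omega_k=k_3/|k|.
$$

We write $U$ for the linear solution with the same initial value as $v$, and $P_M$ for the projection onto $|k|\le M$.

The initial velocity is

$$
v_0=\nabla\times e^{\Delta}A,\qquad A(x)=F(G(x)). \tag{2}
$$

The smoothing $e^\Delta$ makes the smallest initial scale the unit of length. A number $R\ge2$ bounds the largest scale, and we assume the following.

- **(A1)** $G$ is a centred homogeneous Gaussian field with any finite number of components, and $\mathbb E|G(0)|^2\le1$. Its covariance matrix $\mathcal C(x)$ is continuous and vanishes for $|x|\ge R$.
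- **(A2)** $F$ is a $C^1$ map into $\mathbb R^3$, with $F(0)=0$ and $\|F'\|\le R$.
- **(A3)** The matrix $\Sigma(k)=\int\operatorname{Cov}(A(x),A(0))e^{-ik\cdot x}dx$ satisfies $\Sigma(k)\ge R^{-1}I$ for $|k|\le1/R$.

No smallness, isotropy or independence of Fourier modes is assumed.

**Example.** This class contains fields of arbitrarily strong intermittency. Let $g_0,\dots,g_6$ be independent copies of a smooth isotropic scalar Gaussian field with nonnegative, compactly supported covariance. Let $\chi\not\equiv0$ be a smooth bump function with $\Pr(g_0\in\operatorname{supp}\chi)\le\beta$. Put

$$
A(x)=(g_1,g_2,g_3)(x)+\ell^{3/2}b(x/\ell),\qquad b=\chi(g_0)(\sin g_4,\sin g_5,\sin g_6).
$$

As $\ell\to0$, the increments of $\nabla\times A$ at unit separation become Gaussian, with flatness 3. The longitudinal derivative is dominated by the term from $b$, which vanishes with probability at least $1-\beta$. By the Cauchy–Schwarz inequality that term has flatness at least $1/\beta$.

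Fix a small $\ell$, smooth on a much smaller length, and take that length as the unit. Then (A1)–(A3) hold for some $R$, and the flatness drops by a factor of at least $1/(4\beta)$ across the scales. Thus the initial value of $\int(2\zeta_2-\zeta_4)\,d\log r$ can be made as large as we like.

**Parameter range.** Fix $0<\epsilon<1/3$ and a real order $p\ge2$. We study $0\le t\le T$ under the conditions

$$
R\le\Omega^c,\qquad \Omega^3\le L\le e^{\Omega^c},\qquad T\ge1,\qquad \nu T\le R^2,\qquad \min\{T^3,\,T+Re\}\le\Omega^{1-3\epsilon}. \tag{3}
$$

Here $c>0$ is small and $\Omega\ge\Omega_0$ is large. The constants $c$, $\Omega_0$ and $C$ depend only on $\epsilon$ and $p$, and $C$ may change from line to line.

Set

$$
\theta=\frac{\epsilon}{30p},\qquad K=\lceil\Omega^\theta\rceil,\qquad N=KT,\qquad [k]=\min(1,|k|).
$$

We require $c\le\theta/10$. Then $R\le K^{1/10}$ and $T\le N\le\Omega$, and $L^C\le e^{K/100}$ for each fixed $C$.

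*With high probability* means outside an event of probability at most $L^Ce^{-2K}$. Write $\mathbb E_n[Z]=(\mathbb E|Z|^n)^{1/n}$. By Markov's inequality, $|Z|\le3\,\mathbb E_{2K}[Z]$ with high probability. In particular $\|G\|_{L^2}\le L^2$ with high probability.

## Nonlinear decay

**Theorem 1.** *Assume (A1), (A2) and (3). With high probability, (1)–(2) has a unique smooth solution on $[0,T]$, and*

$$
\sup_{0\le t\le T}\|v(t)-U(t)\|_{W^{1,\infty}}\le\Omega^{\epsilon/2}\sqrt{T/\Omega}. \tag{4}
$$

The proof needs four lemmas. The first shows that nearly resonant triads are rare.

**Lemma 1.** *For every wave vector $k\ne0$, every $\alpha\in\mathbb R$ and either sign,*

$$
\frac1{L^3}\sum_{\substack{0<|q|\le K\\ q\ne-k}}\big(1+\Omega T|\omega_q\pm\omega_{q+k}-\alpha|\big)^{-1+\theta}\le\frac{CK^4}{[k]}(\Omega T)^{-1+\theta}.
$$

*Proof.* Let $\Phi(q)=\omega_q\pm\omega_{q+k}$. We first show that

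$$
\operatorname{vol}\{|q|\le2K:\ |\Phi(q)-\alpha|\le\eta\}\le CK^4[k]^{-1}\eta^{1-\theta/2}. \tag{5}
$$

We may assume $\eta\le1$. Let $C_0$ be a large absolute constant.

Suppose $|k|\le C_0K$. Let $a$ and $b$ be the angles that $q$ and $q+k$ make with $k$. Let $\varphi$ be their common azimuth about $k$, measured from a plane containing $\mathbf e_3$. In a meridional half-plane the area element is $|q||q+k|\,da\,db/\sin(a-b)$. The distance from the axis is $|q||q+k|\sin(a-b)/|k|$. Hence

$$
dq=\frac{|q|^2|q+k|^2}{|k|}\,da\,db\,d\varphi\le\frac{CK^4}{[k]}\,da\,db\,d\varphi .
$$

Let $\varrho$ and $\psi$ be the length and the polar angle of the projection of $\mathbf e_3$ onto the meridional plane. They do not depend on $a$ or $b$, and

$$
\Phi=\varrho\,[\cos(a-\psi)\pm\cos(b-\psi)],\qquad \varrho\ge|\cos\varphi|.
$$

Enlarge the ranges of $a$ and $b$ to full circles. The cosine of a uniform angle has a density in $L^n$ for all $n<2$. By Young's inequality, the bracket has a density in $L^n$ for all $n<\infty$. By Hölder's inequality, the admissible pairs $(a,b)$ have measure at most $C(\eta/|\cos\varphi|)^{1-\theta/2}$. Integration over $\varphi$ gives (5).

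Suppose $|k|>C_0K$. On a sphere of fixed radius $|q|\le2K$, regard $\Phi$ as a function of $\vartheta=q/|q|$. It equals $\vartheta_3$ plus a constant plus a function of $C^2$ norm $O(1/C_0)$.

On the belt $\vartheta_1^2+\vartheta_2^2\ge1/4$, its derivative along meridians is bounded away from zero. On each polar cap it is uniformly concave or convex in $(\vartheta_1,\vartheta_2)$, with one critical point. In polar coordinates about that point, with radius $\tau$, it is monotone on rays and $\tau\,d\tau\le C|d\Phi|$. So the admissible directions have area at most $C\eta$, and (5) follows.

Now let $(\Omega T)^{-1}\le\eta\le1$, so that $L\ge\eta^{-3/2}$. At most $CL^3\eta$ lattice points lie within $\eta^{1/3}$ of $0$ or $-k$. On the lattice cell of any other point, $\Phi$ varies by at most $C\eta^{-1/3}/L\le C\eta$. Thus (5) also bounds $L^{-3}$ times the number of admissible lattice points in $|q|\le K$.

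Sum this bound over dyadic $\eta$ with weights $(\Omega T\eta)^{-1+\theta}$. The terms with $|\Phi-\alpha|>1/2$ add at most $CK^3(\Omega T)^{-1+\theta}$. This proves the lemma. ∎

We use norms of Bourgain type [18] on fields of period $2T$ in time,

$$
f=\sum_{\xi=(k,s,j)}f_\xi\,h_s(k)\,e^{ik\cdot x+i\pi jt/T},\qquad 0<|k|\le M,\quad j\in\mathbb Z.
$$

For $M\in\{K,N\}$ and $\lambda\in\{\frac12,1\}$, define

$$
\Gamma_k=1+\nu T|k|^2,\quad D_\xi=\Gamma_k+|\pi j-s\Omega T\omega_k|,\quad m_\xi=\Gamma_k^\theta D_\xi^{-1-\theta},\quad n_\lambda(k)=[k]e^{-2\lambda|k|},
$$

$$
\|f\|_\lambda^2=L^3\sum_\xi\frac{|f_\xi|^2}{n_\lambda(k)m_\xi},\qquad (\|f\|'_\lambda)^2=L^3T^2\sum_\xi\frac{|f_\xi|^2}{n_\lambda(k)m_\xi D_\xi^2}.
$$

Let $\mathcal H_\lambda^M$ be the Hilbert space of real fields with $\|f\|_\lambda<\infty$. Since $\sum_jm_\xi\le C$, the spatial Fourier coefficients are continuous in time and satisfy

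$$
|\hat f(k,t)|\le Ce^{-\lambda|k|}\|f\|_\lambda . \tag{6}
$$

**Lemma 2.** *There are linear maps $A\mapsto U_M$ and $f\mapsto\mathcal Df$, acting on each $k$ separately, preserving reality and commuting with spatial translations, with the following properties. On $[0,T]$, $U_M=P_MU$, and $\mathcal Df$ solves the linear part of (1) with forcing $f$ and zero initial value. Moreover,*

$$
\|U_M\|_1\le C\|A\|_{L^2},\qquad \|\mathcal Df\|_\lambda\le C\|f\|'_\lambda .
$$

*Proof.* Fix $(k,s)$ and measure time in units of $T$. The equation is $y'+zy=Tf$ on $[0,1]$, with $z=T(\nu|k|^2-is\Omega\omega_k)$. We need a 2-periodic extension of $y$ with a bound on $\|y\|^2=\sum_j|y_j|^2/m_j$.

Let $j_0$ minimize $|\pi j+\operatorname{Im}z|$, and put $z_0=z+i\pi j_0$, so that $|z_0|\le2\Gamma$. Since $1/m_j\le D_j^2/\Gamma$, extending a function $h$ evenly gives

$$
\|e^{i\pi j_0t}h\|^2\le C\int_0^1\big(\Gamma|h|^2+\Gamma^{-1}|h'|^2\big)\,dt. \tag{7}
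$$

With $h=e^{-z_0t}$, this extends $e^{-zt}$ with norm at most $C$. The bound on $U_M$ follows, because $|k|^2e^{-2|k|^2}\le Cn_1(k)$.

If $j\ne j_0$ or $\operatorname{Re}z\ge1$, then $|z+i\pi j|\ge D_j/C$. For these components of $f$, take

$$
y_*=\sum_j\frac{Tf_j\,e^{i\pi jt}}{z+i\pi j}
$$

and subtract the extension of $y_*(0)e^{-zt}$. As $|y_*(0)|\le C\|y_*\|$, the required bound holds.

The remaining case is $j=j_0$ with $\operatorname{Re}z<1$, where $\Gamma$ and $D_{j_0}$ are of order one. Here apply (7) to $h=Tf_{j_0}\int_0^te^{-z_0\tau}d\tau$.

Finally, choose the extension of least norm in each case. It is unique and independent of $\lambda$, so it is linear and has the stated symmetries. ∎

Define the symmetric bilinear maps

$$
Q_M(f,g)=-\tfrac12P_M\mathbb P\,\nabla\cdot(f\otimes g+g\otimes f),\qquad B_M=\mathcal DQ_M .
$$

On $\mathcal H=\mathcal H_1^K$ we use three seminorms:

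$$
|f|_{\rm I}=\|B_K(f,\cdot)\|_{\mathcal H\to\mathcal H},\qquad |f|_{\rm II}=\|B_N(f,\cdot)\|_{\mathcal H^N_{1/2}\to\mathcal H^N_{1/2}},\qquad |f|_\infty=\sup_{0\le t\le T}\|f(t)\|_{W^{4,\infty}}.
$$

A *white noise* is a finite sum $\mathbf g=\sum_ag_af_a$, where the $f_a$ are orthonormal in $\mathcal H$ and the $g_a$ are independent standard normal variables.

**Lemma 3.** *We have $\|B_M(f,g)\|_\lambda\le L^C\|f\|_\lambda\|g\|_\lambda$ on $\mathcal H^M_\lambda$. Every white noise satisfies*

$$
\mathbb E_{2K}|\mathbf g|_{\rm I}\le CK^9\sqrt{T/\Omega},\qquad \mathbb E_{2K}|\mathbf g|_{\rm II}\le CK^9\Omega^{-3\epsilon/2},\qquad \mathbb E_{2K}|\mathbf g|_\infty\le C\sqrt K .
$$

*Proof.* Complexify the spaces and use normalized Fourier modes as bases. Measure the first argument of $Q_M$ in $\|\cdot\|_{\lambda'}$ with $\lambda'\ge\lambda$, the second in $\|\cdot\|_\lambda$, and the output in $\|\cdot\|'_\lambda$.

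Inputs $\xi_1=(q,s_1,j_1)$ and $\xi_2=(l,s_2,j_2)$ feed only the outputs $\xi_3=(k,s_3,j_1+j_2)$ with $k=q+l$. The triangle inequality gives $n_{\lambda'}(q)n_\lambda(l)/n_\lambda(k)\le[l]/[k]$. Also $\Gamma_q,\Gamma_l\le\Omega^3$, so $\Gamma_q^\theta\Gamma_l^\theta\le K^6$. The matrix entries therefore obey

$$
|Q_{\xi_1\xi_2}^{\xi_3}|^2\le\frac{CK^6T^2}{L^3}\,\frac{|k|^2[l]}{[k]\,\Gamma_k^\theta}\;D_{\xi_1}^{-1-\theta}D_{\xi_2}^{-1-\theta}D_{\xi_3}^{-1+\theta}. \tag{8}
$$

The sum of (8) over all indices is at most $L^C$. With Lemma 2 this proves the first claim.

Next take $\lambda'=1$ and $|q|\le K$. We use the inequality

$$
\sum_{j\in\mathbb Z}(1+|\pi j-a|)^{-1-\theta}(1+|\pi j-b|)^{-1+\theta}\le C(1+|a-b|)^{-1+\theta}, \tag{9}
$$

which follows by treating the terms with $|\pi j-b|\ge|a-b|/2$ and the others separately.

Fix $\xi_3$ in (8), and use $[l]\le1$ and $\Gamma_k^{-\theta}D_{\xi_3}^{-1+\theta}\le\Gamma_k^{-1}$. Sum over $j_1$ by (9). Then sum over $q$ by Lemma 1, noting that $\omega_{k-q}=-\omega_{q-k}$ and $(\Omega T)^\theta\le K^2$. This gives

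$$
\sum_{\xi_1,\xi_2}|Q_{\xi_1\xi_2}^{\xi_3}|^2\le CK^{12}\,\frac T\Omega\,\frac{\max(1,|k|)^2}{\Gamma_k}.
$$

Now fix $\xi_2$ instead, and use $D_{\xi_2}^{-1-\theta}\le\Gamma_l^{-1}$ and $|k|^2/[k]\le4K^2\max(1,|l|)^2$. The same two summations apply, and the factor $[l]$ cancels the loss in Lemma 1:

$$
\sum_{\xi_1,\xi_3}|Q_{\xi_1\xi_2}^{\xi_3}|^2\le CK^{14}\,\frac T\Omega\,\frac{\max(1,|l|)^2}{\Gamma_l}.
$$

Both sums are at most

$$
\delta_M^2:=CK^{14}\,\Omega^{-1}\min\{TM^2,\,T+Re\}.
$$

Put $Z_a=Q_M(f_a,\cdot)$, $V_1=\sum_aZ_aZ_a^*$ and $V_2=\sum_aZ_a^*Z_a$. Completing $(f_a)$ to a basis only increases $V_1$ and $V_2$. The completed sums do not depend on the orthonormal basis of the complexified space, so we may compute them in the Fourier basis. There each $Z_a$ shifts the wave vector and the frequency. Hence $V_1$ and $V_2$ are block diagonal, with $2\times2$ helicity blocks. Their norms are at most $2\delta_M^2$ and their traces are at most $L^C$.

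The noncommutative Khintchine inequality [19] states that, for Hilbert–Schmidt operators $Z_a$, $Z=\sum_ag_aZ_a$ and an integer $K\ge1$,

$$
\mathbb E\operatorname{tr}(ZZ^*)^K\le(2K)^K\big(\operatorname{tr}V_1^K+\operatorname{tr}V_2^K\big).
$$

Since $L^{C/K}\le2$, it yields $\mathbb E_{2K}\|Z\|\le C\sqrt K\,\delta_M$. We have $\delta_K\le CK^8\sqrt{T/\Omega}$, and (3) gives $\delta_N\le CK^8\Omega^{-3\epsilon/2}$. With Lemma 2, this proves the bounds on $|\mathbf g|_{\rm I}$ and $|\mathbf g|_{\rm II}$.

Each derivative of $\mathbf g$ in $x$ of order at most four has variance at most

$$
CL^{-3}\sum_k(1+|k|)^8e^{-2|k|}\le C.
$$

Its mean-square increments are at most $L^C(|t-t'|+|x-x'|)^{\theta/2}$, because $\sum_jm_\xi|j|^{\theta/2}\le L^C$. Dudley's entropy bound and Gaussian concentration [20] then give $\mathbb E_{2K}|\mathbf g|_\infty\le C(\sqrt{\log L}+\sqrt K)\le C\sqrt K$. ∎

The next lemma transfers these bounds from white noise to any Lipschitz function of $G$. It rests on the Maurey–Pisier inequality [21]. For independent standard Gaussian vectors $g,g'$, a locally Lipschitz map $\Psi$ between finite-dimensional spaces with $\Psi(g)$ integrable, a seminorm $|\cdot|_*$ and $n\ge1$,

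$$
\mathbb E_n|\Psi(g)-\mathbb E\Psi(g)|_*\le\frac\pi2\,\mathbb E_n|\Psi'(g)g'|_* . \tag{10}
$$

**Lemma 4.** *If $\Psi:L^2\to\mathcal H$ has Lipschitz constant $\Lambda$ and $|\cdot|_*$ is a continuous seminorm on $\mathcal H$, then*

$$
\mathbb E_{2K}|\Psi(G)-\mathbb E\Psi(G)|_*\le CR^{3/2}\Lambda\,\sup_{\mathbf g}\mathbb E_{2K}|\mathbf g|_* ,
$$

*where the supremum is over white noises.*

*Proof.* By (A1), the covariance operator of $G$ on $L^2$ has norm at most $CR^3$. Truncate the expansion of $G$ in its eigenfunctions, and project $\Psi$ onto a finite-dimensional subspace of $\mathcal H$. We obtain a function of a standard Gaussian vector $g$ with Lipschitz constant at most $\Lambda_1=CR^{3/2}\Lambda$.

For fixed $g$, the vector $\Psi'(g)g'$ is Gaussian with covariance at most $\Lambda_1^2I$. Adding an independent centred Gaussian vector turns it into $\Lambda_1\mathbf g$. By Jensen's inequality this does not decrease the moments of $|\cdot|_*$. Apply (10), and remove both truncations by Fatou's lemma. ∎

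*Proof of Theorem 1.*

**Step 1: wave numbers up to $K$.** Let

$$
\rho=K^{10}\sqrt{T/\Omega}\le\tfrac14,\qquad \mathcal K=\{f\in\mathcal H:\ |f|_{\rm I}\le\rho\}.
$$

The set $\mathcal K$ is closed, convex and invariant under spatial translations. The nearest-point projection $\Pi$ onto $\mathcal K$ is therefore 1-Lipschitz and commutes with translations.

For $f,g\in\mathcal K$ we have $B_K(f,f)-B_K(g,g)=B_K(f+g,f-g)$, which has norm at most $2\rho\|f-g\|_1$. So for every $G\in L^2$ the modified equation

$$
u=U_K+B_K(\Pi u,\Pi u) \tag{11}
$$

has a unique solution in $\mathcal H$.

As functions of $U_K$, the solution $u$ is 2-Lipschitz and $w=u-U_K$ is $4\rho$-Lipschitz. By (A2) and Lemma 2, $U_K$ is a $CR$-Lipschitz function of $G$. All these maps commute with translations, so $\mathbb Eu$ and $\mathbb Ew$ are independent of $x$. They have no mode $k=0$, and hence they vanish.

Lemmas 3 and 4 now apply to $u$ and $w$. As $R^{5/2}\le K^{1/4}$, with high probability

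$$
|u|_{\rm I}\le\rho,\qquad |u|_{\rm II}\le\tfrac14,\qquad |u|_\infty\le CK^{3/4},\qquad |w|_\infty\le CK^{3/4}\rho,\qquad \|G\|_{L^2}\le L^2. \tag{12}
$$

We work on this event. There $\Pi u=u$, so the modification in (11) is inactive. Also $\|u\|_1\le2\|U_K\|_1\le L^C$.

**Step 2: wave numbers up to $N$.** We seek a solution $\tilde v=u+y$ of $\tilde v=U_N+B_N(\tilde v,\tilde v)$. This requires

$$
y=y_0+2B_N(u,y)+B_N(y,y),\qquad y_0=(1-P_K)\big(U_N+B_N(u,u)\big).
$$

Since $y_0$ contains only wave numbers above $K$,

$$
\|y_0\|_{1/2}\le e^{-K/2}\|y_0\|_1\le L^Ce^{-K/2}.
$$

By (12) the linear term has norm at most $1/2$ on $\mathcal H^N_{1/2}$. The bilinear map has norm at most $L^C$. The right-hand side is thus a contraction of the ball $\|y\|_{1/2}\le e^{-K/3}$.

On $[0,T]$, the resulting field $\tilde v$ solves (1) up to the residual $\mathcal R=(1-P_N)\mathbb P(\tilde v\cdot\nabla\tilde v)$. By (6), the Fourier coefficients of $\tilde v$, and hence those of $\tilde v\cdot\nabla\tilde v$, are at most $L^Ce^{-|k|/2}$. Therefore

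$$
|y|_\infty\le e^{-K/4},\qquad |\tilde v|_\infty\le CK^{3/4},\qquad \|v_0-\tilde v(0)\|_{H^3}+\sup_{t\le T}\|\mathcal R\|_{H^3}\le L^Ce^{-N/2}.
$$

**Step 3: the full equation.** Let $v$ be the unique local smooth solution and $z=v-\tilde v$. The Coriolis term is skew in $H^3$ and the viscous term is dissipative. The usual energy estimate gives

$$
\frac d{dt}\|z\|_{H^3}\le C\big(K^{3/4}+\|z\|_{H^3}\big)\|z\|_{H^3}+L^Ce^{-N/2},
$$

with constants independent of $L\ge1$, $\nu$ and $\Omega$. As long as $\|z\|_{H^3}\le1$, Gronwall's inequality yields

$$
\|z\|_{H^3}\le L^C\exp\big(CK^{3/4}T-KT/2\big)\le e^{-K/4}.
$$

Hence $v$ continues smoothly to time $T$.

Finally, $v-U=w+y+z-(1-P_K)U$. The last three terms are at most $Ce^{-K/4}$ in $W^{1,\infty}$, and (12) bounds $w$ by $K^{11}\sqrt{T/\Omega}$. This proves (4). ∎

## Intermittency

For a unit vector $\mathbf e$, let $\delta v=(v(x+r\mathbf e)-v(x))\cdot\mathbf e$. As in [2], we use volume averages $\langle\cdot\rangle$ of a single realization and local exponents:

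$$
S_p=\langle|\delta v|^p\rangle,\qquad \zeta_p=\frac{\partial\log S_p}{\partial\log r}.
$$

Let $S_2^{\rm lin}=\mathbb E(\delta U)^2$, with local exponent $\zeta_2^{\rm lin}$. Let $c_p$ be the $p$-th absolute moment of a standard normal variable, so that $c_4=3$ and $c_6=15$. Put

$$
d(t)=\frac{\log(2+\Omega t)}{1+\Omega t}.
$$

**Theorem 2.** *For $0<\epsilon<1/3$ and real $p\ge2$ there are $c,C,\Omega_0>0$ with the following property. Assume (A1)–(A3), (3) and $\Omega\ge\Omega_0$. With probability at least $1-e^{-\Omega^c}$, the solution of (1)–(2) is smooth on $[0,T]$, and simultaneously for all $0\le t\le T$, $0<r\le R$ and $\mathbf e$,*

$$
\Big|\zeta_p-\frac p2\zeta_2\Big|+\Big|\frac{S_p}{S_2^{p/2}}-c_p\Big|+\frac{|\langle(\delta v)^3\rangle|}{S_2^{3/2}}\le R^Cd(t)+\Omega^\epsilon\sqrt{T/\Omega}, \tag{13}
$$

$$
\Big|\frac{S_2}{S_2^{\rm lin}}-1\Big|+\big|\zeta_2-\zeta_2^{\rm lin}\big|\le\Omega^\epsilon\sqrt{T/\Omega}. \tag{14}
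$$

*For $\Omega^{-1+\epsilon}\le t\le T$, the right-hand side of (13) is at most $C\,\Omega^{-\epsilon/2}\log\Omega$.*

The first term of (13) is $|\zeta_2\gamma_p|$. So the intermittency factors tend to zero wherever $\zeta_2$ stays away from zero.

For the proof, define

$$
X_v=\frac{\delta v}r=\int_0^1\mathbf e\cdot\nabla v(x+\tau r\mathbf e)\,\mathbf e\;d\tau,\qquad Y_v=\mathbf e\cdot\nabla v(x+r\mathbf e)\,\mathbf e .
$$

Differentiation in $r$ gives the exact formula

$$
\zeta_p=p\,\frac{\langle|X_v|^{p-2}X_vY_v\rangle}{\langle|X_v|^p\rangle}. \tag{15}
$$

Write $X=X_U$ and $Y=Y_U$. These fields are homogeneous and have mean zero.

**Lemma 5.** *We have $X=\kappa_X*A$ and $Y=\kappa_Y*A$. Both kernels have Fourier multipliers bounded by $C$, and satisfy $\|\kappa\|_{L^2}\le C$ and $\|\kappa\|_{L^\infty}\le Cd(t)$.*

*Proof.* Both kernels are averages of translates of components of the kernel of $A\mapsto\nabla U$. The multiplier of that map is

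$$
\sum_\pm|k|^2M_\pm(k/|k|)\,e^{\pm i\Omega t\omega_k-(1+\nu t)|k|^2},
$$

with $M_\pm$ smooth on the sphere. This gives the first two bounds.

On $\mathbb R^3$, each term of the kernel is a constant multiple of

$$
\int_0^\infty\varrho^4e^{-(1+\nu t)\varrho^2}\int_{S^2}M_\pm(\vartheta)\,e^{i\vartheta\cdot(\varrho x\pm\Omega t\mathbf e_3)}\,d\vartheta\,d\varrho .
$$

By stationary phase on the sphere, the inner integral is at most $C/(1+|\varrho x_3\pm\Omega t|)$.

We may assume $\Omega t\ge2$. The range where $|\varrho x_3\pm\Omega t|\ge\Omega t/2$ contributes at most $C/(\Omega t)$. On the rest, substitute $y=\varrho|x_3|\in[\Omega t/2,3\Omega t/2]$. Then $d\varrho/\varrho\le2\,dy/(\Omega t)$ and $\varrho^5e^{-\varrho^2}\le C$, so the contribution is at most $Cd(t)$.

The fourth derivatives of the multiplier have $L^1$ norm at most $C(1+\Omega t)^4$. So the kernel on $\mathbb R^3$ is also bounded by $C(1+\Omega t)^4|x|^{-4}$. In the Poisson summation formula, the periodic images therefore add at most $C\Omega^8L^{-4}\le C\Omega^{-4}\le Cd(t)$. ∎

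At a fixed point, $X$ and $Y$ are thus $CR$-Lipschitz functions of $G$. With $\sigma^2=\mathbb EX^2$, we have

$$
\mathbb E_n[X]+\mathbb E_n[Y]\le R^C\sqrt n,\qquad \sigma\ge R^{-C}. \tag{16}
$$

The first bound follows from (10). For the second, note that the Coriolis evolution is unitary on $k^\perp$, and the curl is $|k|$ times a unitary map there. For $|k|\le1/R$ we have $(1+\nu t)|k|^2\le2$ and $|e^{irk\cdot\mathbf e}-1|\ge r|k\cdot\mathbf e|/2$. Hence (A3) gives

$$
\sigma^2\ge\frac1{CRL^3}\sum_{|k|\le1/R}|k\times\mathbf e|^2(k\cdot\mathbf e)^2\ge\frac1{CR^8}.
$$

The next lemma is an approximate Gaussian integration by parts. Its proof follows Stein's method for Gaussian functionals [22].

**Lemma 6.** *Let $Z\in\{X,Y\}$, and let $f\in C^1(\mathbb R)$ have a polynomially bounded derivative. Then*

$$
\big|\mathbb E[Zf(X)]-\mathbb E[ZX]\,\mathbb Ef'(X)\big|\le R^Cd(t)\,\mathbb E_2[f'(X)].
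$$

*Proof.* Let $G_\tau=\tau G+\sqrt{1-\tau^2}\,G'$, where $G'$ is an independent copy of $G$. The Gaussian covariance identity reads

$$
\operatorname{Cov}\big(\Psi_1(G),\Psi_2(G)\big)=\int_0^1\mathbb E\big(\nabla\Psi_1(G),\,\mathcal C*\nabla\Psi_2(G_\tau)\big)_{L^2}\,d\tau .
$$

Evaluate the fields at the origin. The identity gives $\mathbb E[Zf(X)]=\int_0^1\mathbb E[f'(X)H_\tau]\,d\tau$ and $\mathbb E[ZX]=\int_0^1\mathbb EH_\tau\,d\tau$, where

$$
H_\tau=\iint\kappa_X(-x)\cdot F'(G(x))\,\mathcal C(x-y)\,F'(G_\tau(y))^{\mathsf T}\kappa_Z(-y)\,dx\,dy .
$$

The integrand vanishes unless $|x-y|\le R$. Its values at two such pairs $(x,y)$ and $(x',y')$ are independent unless $|x-x'|\le3R$. By Lemma 5,

$$
\operatorname{Var}H_\tau\le R^C\|\kappa_X\|_{L^\infty}\|\kappa_Z\|_{L^\infty}\|\kappa_X\|_{L^2}\|\kappa_Z\|_{L^2}\le R^Cd(t)^2 .
$$

The Cauchy–Schwarz inequality completes the proof. ∎

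*Proof of Theorem 2.*

**Step 1: ensemble averages of the linear flow.** Apply Lemma 6 with $f(x)=|x|^{p-2}x$, once with $Z=X$ and once with $Z=Y$. Eliminate $\mathbb Ef'(X)$, and use (16) and $\zeta_2^{\rm lin}=2\mathbb E[XY]/\sigma^2$. This gives

$$
\mathbb E\big[|X|^{p-2}XY\big]=\tfrac12\zeta_2^{\rm lin}\,\mathbb E|X|^p+O(R^Cd). \tag{17}
$$

Next take

$$
f(x)=e^{x^2/2}\int_{-\infty}^x(|y|^p-c_p)e^{-y^2/2}dy .
$$

It solves $f'-xf=|x|^p-c_p$. The integral over the whole line vanishes, so $|f'(x)|\le C(1+|x|)^p$. Apply Lemma 6 with $Z=X$ to $f(x/\sigma)$, and then to $x^2$. We obtain

$$
\mathbb E|X|^p=c_p\sigma^p+O(R^Cd),\qquad \mathbb EX^3=O(R^Cd). \tag{18}
$$

**Step 2: volume averages.** Let $\phi(X,Y)$ be one of

$$
X^2,\quad X^3,\quad XY,\quad |X|^p,\quad |X|^{p-2}XY,\quad (1+X^2+Y^2)^{p/2}.
$$

Each is $C^1$, with $|\nabla\phi|\le C(1+X^2+Y^2)^{p/2}$. By (A2) and the multiplier bound in Lemma 5, the gradient of $\Psi=\langle\phi(X,Y)\rangle$ with respect to $G$ satisfies

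$$
\|\nabla\Psi\|_{L^2}\le CRL^{-3/2}\big\langle(1+X^2+Y^2)^p\big\rangle^{1/2}.
$$

Use the scalar case of (10), after truncating $G$ as in Lemma 4. Together with (16) it gives

$$
\mathbb E_{2K}[\Psi-\mathbb E\Psi]\le R^CK^{(p+1)/2}L^{-3/2}\le R^C\Omega^{-2}.
$$

On the event $\|G\|_{L^2}\le L^2$, the average $\Psi$ is $L^C$-Lipschitz in $(t,r,\mathbf e)\in[0,T]\times[0,R]\times S^2$. The same is true of $\mathbb E\Psi$. A union bound over a net of $L^C$ points shows that, with high probability, $|\Psi-\mathbb E\Psi|\le R^C\Omega^{-1}$ for all these parameters.

**Step 3: the nonlinear flow.** By Theorem 1, $|X_v-X|+|Y_v-Y|\le C\Omega^{\epsilon/2}\sqrt{T/\Omega}\le1$ everywhere. By Step 2 and (16), $\langle(1+X^2+Y^2)^{p/2}\rangle\le R^C$. The mean value theorem then gives, for each $\phi$ in the list,

$$
\big|\langle\phi(X_v,Y_v)\rangle-\mathbb E\phi(X,Y)\big|\le R^C\Omega^{\epsilon/2}\sqrt{T/\Omega}. \tag{19}
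$$

The exponents $C$ do not depend on $c$. Choose $c$ so small that each of the finitely many factors $R^C$ in this proof is at most $\Omega^{\epsilon/2}$. We have $\mathbb E|X|^p\ge\sigma^p\ge R^{-C}$, while the right-hand side of (19) is at most $R^C\Omega^{-\epsilon}$. So $\langle X_v^2\rangle$ and $\langle|X_v|^p\rangle$ are at least $R^{-C}$.

Inserting (19) into $S_2=r^2\langle X_v^2\rangle$ and into (15) at order two gives (14). Inserting (17)–(19) into (15) at order $p$, and into the normalized moments, gives (13). The exceptional probability is at most $L^Ce^{-2K}\le e^{-\Omega^c}$. The last assertion follows from $R^C\le\Omega^{\epsilon/2}$ and $T\le\Omega^{1-3\epsilon}$. ∎

The theorem also separates the loss of intermittency from two-dimensionalization. Suppose that $\Sigma(k)=a(|k|)I$, as in the intermittent example above. Then

$$
S_2^{\rm lin}=\frac2{L^3}\sum_ka(|k|)\,|k\times\mathbf e|^2\big(1-\cos(rk\cdot\mathbf e)\big)\,e^{-2(1+\nu t)|k|^2}.
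$$

This does not depend on $\Omega$. It is a Riemann sum, with relative error $O(R^C/L)$, for an integral that does not depend on $\mathbf e$. By (13) and (14), the structure functions along and across the rotation axis agree asymptotically, and both are Gaussian. In a two-dimensional flow the axial ones would vanish.

## Summary

The partial decrease of intermittency observed in [1,2] becomes complete in the limit of rapid rotation and a large box. For the nonlinear equations and a wide class of non-Gaussian initial fields, the skewness tends to zero, the normalized structure functions tend to their Gaussian values, and $\zeta_p-\frac p2\zeta_2$ tends to zero. These statements hold for individual realizations, uniformly over separations up to $R$, directions, and times in $[Ro^{1-\epsilon},T]$. The mechanism is the dispersion of inertial waves, which advection is too weak to undo.

Condition (3) allows $T=Ro^{-1/3+\epsilon}$ at every $Re\ge T/R^2$, including $Re=\infty$. For $1\le Re\le Ro^{-1+4\epsilon}$ it allows $T=R^2Re$, the viscous decay time of the largest initial eddies. The second range reaches, up to an arbitrarily small power, the time $1/Ro$ at which weak turbulence theory [9] predicts a change of the spectrum at leading order.

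The results are asymptotic and do not cover the moderate value $Ro=0.5$ analysed in [2]. The exponent $\zeta_2$ is inherited from the initial spectrum and is not universal. We do not claim that the rates, the exponent $1/3$ or the lower bound on $L$ are optimal. The statistics at times beyond $1/Ro$, when slow columnar vortices can become important, remain open.
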